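\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ram}{\mathsf{Ram}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\W}{\mathcal{W}'}
\newcommand{\Tr}{\mathsf{T}}
\DeclareMathOperator*{\Res}{Res}

\title{Limits in topological recursion via partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Why do the correlators of topological recursion remain analytic when ramification points collide? Borot, Bouchard, Chidambaram, Kramer and Shadrin proved that they do along every globally admissible family of spectral curves. We give a short proof of this theorem, and of the numerical criterion used to apply it. The integrand of the recursion is generated by a product over sheets. A partial fraction decomposition of this product reduces the comparison of the local and global recursions to an elementary condition on pairs of points, which is both necessary and sufficient. Analyticity can then be proved on a small disc around each ramification point, with no topological assumption on the family.
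\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Incipit}

Topological recursion builds symmetric meromorphic differentials $\omega_{g,n}$ from a spectral curve, by taking residues at the ramification points of a map $x\colon\Sigma\to\PP^1$. For simple ramification it is due to Chekhov, Eynard and Orantin \cite{CEO06,EO07}. We work with its extension to arbitrary ramification \cite{BHLMR14,BE13}, whose range of validity was determined in \cite{BBCCN24}.

\subsection{The problem}

The residue at a ramification point involves only the sheets that meet there. The formula therefore changes shape when ramification points collide, and its output need not vary continuously. The main result of \cite{BBCKS25} gives conditions under which it varies analytically. The terminology is recalled in Section~\ref{sec:fam}.

\begin{theorem}[{\cite[Theorem 5.9]{BBCKS25}}]\label{th:main}
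Let $\mathcal S_T$ be a globally admissible family of spectral curves. For all $g\geq0$ and $n\geq1$, the correlators $(\omega_{g,n})_t$ of the fibres form a meromorphic section of $\Omega_f^{\boxtimes n}$ over $\Sigma_T^n=\Sigma_T\times_T\dots\times_T\Sigma_T$. If $2g-2+n>0$, its poles lie in $\Ram_T^n$.
\end{theorem}

The strategy goes back to Bouchard and Eynard \cite{BE13}. One shows that more sheets can be included in the integrand without changing the residues, and then replaces the residues by an integral along a fixed contour. Milanov \cite{Mil14} used it in singularity theory, and certain families of rational curves were treated in \cite{CCGG24}.

The general proof in \cite{BBCKS25} has four stages. The abstract loop equations are established. The recursion is substituted into itself and the iterated residues are exchanged, so as to add the points of a fibre one at a time. The loop equations turn the resulting condition into a system of inequalities with integer parts, which is then solved. Finally, contours are assembled over discs in $\PP^1$ subject to a period condition, and a nested family of contours handles the arguments lying above those discs. Our purpose is to reach the fixed contour without these four stages.

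\subsection{Outline and main results}

\noindent\underline{\textit{Section~\ref{S2}}.} We recall the recursion and read it as a statement about principal parts. The only result on topological recursion that we import is the symmetry of the correlators of a single curve \cite{BBCCN24}. It is needed for Theorem~\ref{th:main} to make sense, and it is an input of \cite{BBCKS25} as well.

\medskip

\noindent\underline{\textit{Section~\ref{S3}}.} We call two points of a fibre \emph{decoupled} if certain traces, built from $x$ and $\omega_{0,1}$ alone, are holomorphic. We prove:
\begin{itemize}
\item[$\star$] Theorem~\ref{th:glob}: The recursion can be globalised over a finite subset of a fibre if and only if its points are pairwise decoupled. The main tool is a partial fraction decomposition.
\item[$\star$] Proposition~\ref{pr:num}: The numerical conditions of \cite[Theorem 3.14]{BBCKS25} imply decoupling. The main tool is the Schwarz lemma.
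\end{itemize}

\medskip

\noindent\underline{\textit{Section~\ref{S4}}.} A condition on pairs passes to subsets. We may thus ignore all sheets except the ones that actually collide, and work in a coordinate disc.
\begin{itemize}
\item[$\star$] Theorem~\ref{th:local}: The correlators are analytic as soon as the ramification locus is proper and pairs of points close to it are decoupled. This contains Theorem~\ref{th:main}.
\end{itemize}

\medskip

\noindent\underline{\textit{Section~\ref{S5}}.} We give an example and a non-example. They are not used in the proof.

\medskip

Besides the strategy of \cite{BE13} and the framework of \cite{BBCKS25}, we borrow three known ideas. Lemma~\ref{le:pp}(c) is a form of the master loop equation of \cite[Section 5]{BKS24}, see also \cite[Appendix C]{BBCCN24}. Products over sheets are familiar from the two-matrix model \cite{CEO06} and from the Miura transform for $\mathcal W(\mathfrak{gl}_r)$. The Baire argument in Section~\ref{S4} is the classical one from Levi's extension theorem. To our knowledge, the use of the factorisation \eqref{eq:factor}, the equivalence in Theorem~\ref{th:glob} and the proof of Proposition~\ref{pr:num} are new.

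\subsection{Notations}

We write $[n]=\{1,\dots,n\}$ and $w_I=(w_a)_{a\in I}$, and we call $w_1,\dots,w_n$ \emph{spectators}. The notation $\mathbf L\vdash[n]$ refers to an unordered set partition. Cotangent lines at unramified points of the same fibre of $x$ are identified by means of $x$. Statements of \cite{BBCKS25} are numbered as in its latest arXiv version.

\subsection{Recent work}

The generalised topological recursion of \cite{ABDKS25} has an integrand that does not refer to sheets, and it behaves well in families. However, on the curves $x=z^r$, $y=z^{s-r}$ it agrees with the present recursion only for $s=r\pm1$ (see also \cite{CH26}), so it does not yield Theorem~\ref{th:main}. Theorem~\ref{th:main} is used in \cite{Wel26} to study curves with infinitely many ramification points.

\section{Topological recursion and principal parts}\label{S2}

\subsection{Spectral curves}

\begin{definition}[Spectral curve]
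A \emph{spectral curve} consists of a finite disjoint union of Riemann surfaces $\Sigma$, a holomorphic map $x\colon\Sigma\to\PP^1$, a meromorphic $1$-form $\omega_{0,1}=y\,\dd x$, and a symmetric meromorphic bidifferential $\omega_{0,2}$. On no component is $x$ constant or $\omega_{0,1}$ identically zero. The only pole of $\omega_{0,2}$ is a double pole with biresidue $1$ along the diagonal.
\end{definition}

Near $p\in\Sigma$ put $\xi=x-x(p)$, or $\xi=1/x$ if $x(p)=\infty$. Choose a coordinate $\zeta=\zeta_p$ such that $\xi=\zeta^{r_p}$, and expand
\[
\omega_{0,1}=\sum_{l\geq\bar s_p}\tau_{p,l}\,\zeta^{l-1}\dd\zeta,\qquad \tau_p:=\tau_{p,\bar s_p}\neq0 .
\]
We set $\nu_p=\bar s_p/r_p$ and $s_p=\inf\{l : \tau_{p,l}\neq0,\ r_p\nmid l\}$. The ramification locus is $\Ram=\{p : r_p\geq2\}$.

\begin{definition}[Local admissibility]
A spectral curve is \emph{locally admissible} if $\Ram$ is finite and the following hold at each $p\in\Ram$: $s_p$ is finite and coprime to $r_p$; $\bar s_p\in\{s_p-1,s_p\}$; and either $s_p\leq-1$, or $s_p\in[r_p+1]$ with $r_p\equiv\pm1\bmod s_p$.
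\end{definition}

We denote by $U_p$ the disc $|\zeta_p|^{r_p}<\varepsilon$, and put $U_p^*=U_p\setminus\{p\}$. The number $\varepsilon$ is common to the finitely many points under consideration and is decreased whenever convenient. In particular the discs are disjoint, and $U_p^*$ contains no ramification point and no pole of $\omega_{0,1}$. For a finite subset $P$ of a fibre of $x$, we put
\[
\ff_P(z)=x^{-1}(x(z))\cap\bigcup_{p\in P}U_p .
\]
In indices we write $p$ for $\{p\}$.

\subsection{The recursion}

For $g,n\geq0$ and $i\geq1$ let
\begin{equation}\label{eq:W}
\W_{g,i;n}(z_{[i]};w_{[n]})=\sum_{\substack{\mathbf L\vdash[i],\ \ \bigsqcup_{L\in\mathbf L}M_L=[n]\\ i+\sum_L(g_L-1)=g}}^{\text{no }\omega_{0,1}}\ \prod_{L\in\mathbf L}\omega_{g_L,|L|+|M_L|}(z_L,w_{M_L}),
\end{equation}
where the $M_L$ may be empty. For $z\in\bigcup_{p\in P}U_p^*$, define
\begin{equation}\label{eq:R}
R^P_{g,n}(z;w_{[n]})=\sum_{\emptyset\neq Z\subseteq\ff_P(z)\setminus\{z\}}\frac{\W_{g,1+|Z|;n}(z,Z;w_{[n]})}{\prod_{z'\in Z}\big(\omega_{0,1}(z')-\omega_{0,1}(z)\big)},
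\qquad \Phi^P_{g,n}=\W_{g,1;n}+R^P_{g,n}.
\end{equation}
Thus $\Phi^P_{g,n}$ is the same sum with $Z=\emptyset$ allowed. The extra term is $\omega_{g,1+n}$, except that it is zero for $g=n=0$. Note also that $R^P_{0,0}=R^P_{0,1}=0$, and that $R^p_{g,n}=0$ if $p$ is unramified.

We say that $R^P$ is \emph{defined} if no denominator in \eqref{eq:R} vanishes identically. We then take $\varepsilon$ so small that none of them has a zero on the punctured discs. Spectators are always taken outside $\Ram\cup P$, so that $R^P_{g,n}$ is a meromorphic $1$-form in $z$ near $P$. On a locally admissible curve $R^p$ is defined, since by coprimality each $\omega_{0,1}(z')-\omega_{0,1}(z)$ in it has order exactly $s_p-1$ at $p$.

A \emph{local primitive} is a meromorphic $\alpha^{(p)}(w_0;z)$, a $1$-form in $w_0\in\Sigma$ and a function of $z\in U_p$, such that $\dd_z\alpha^{(p)}=\omega_{0,2}(w_0,z)$. The \emph{canonical} one is $\int_p^z\omega_{0,2}(w_0,\cdot)$.

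\begin{definition}[Topological recursion]
The \emph{correlators} of a locally admissible spectral curve are given for $2g-1+n>0$ by
\begin{equation}\label{eq:TR}
\omega_{g,1+n}(w_0,w_{[n]})=-\sum_{p\in\Ram}\Res_{z=p}\alpha^{(p)}(w_0;z)\,R^p_{g,n}(z;w_{[n]}),
\end{equation}
with the canonical primitives.
\end{definition}

The form $R^P_{g,n}$ involves only $\omega_{0,1}$, $\omega_{0,2}$ and the $\omega_{g',n'}$ with $0<2g'-2+n'<2g-1+n$. By induction, each correlator produced by \eqref{eq:TR} is a finite linear combination of products of Taylor coefficients of the $\omega_{0,2}(w_a,\cdot)$ at ramification points. It is therefore meromorphic, and holomorphic when no argument lies in $\Ram$.

\begin{theorem}[Symmetry, {\cite[\S1.2.2 and Section 5]{BBCCN24}}]\label{th:sym}
Suppose that $\Ram$ is finite, and that at each $p\in\Ram$ we have $x(p)\neq\infty$, $\bar s_p=s_p\in[r_p+1]$ and $r_p\equiv\pm1\bmod s_p$. Then \eqref{eq:TR} produces symmetric differentials.
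\end{theorem}

\begin{remark}
As observed in \cite{BBCKS25}, symmetry follows for all locally admissible curves. Here is the argument.

Suppose that $s_p\leq-1$ and that the correlators produced so far have no pole at $p$. In $R^p_{g,n}$, a numerator then has a pole of order at most $1+|Z|$, caused by factors $\omega_{0,2}$, while its denominator has a pole of order at least $2|Z|$. The residue at $p$ vanishes, and the new correlator has no pole at $p$ either. By induction such points can be discarded.

Next, \eqref{eq:TR} only sees small discs around $\Ram$ and around the $w_a$. It uses $x$ only through its fibres, and $\omega_{0,1}$ only through differences between sheets. At each remaining ramification point we may thus replace $x$ with $\xi$, and delete from $\omega_{0,1}$ the terms with $r_p\mid l$. Theorem~\ref{th:sym} then applies.
\end{remark}

From now on all spectral curves are locally admissible.

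\subsection{Principal parts}

\begin{lemma}\label{le:pp}\leavevmode
\begin{enumerate}
\item[(a)] Let $\phi$ be a meromorphic $1$-form near a finite set $Q\subset\Sigma$, and take $\alpha^{(p)}=\int_{o_p}^z\omega_{0,2}(w_0,\cdot)$ with $o_p\in U_p^*$. Then $\sum_{p\in Q}\Res_{z=p}\alpha^{(p)}(w_0;z)\phi(z)$ has the same principal parts on $Q$ as $\phi(w_0)$.
\item[(b)] Formula \eqref{eq:TR} holds for any choice of local primitives.
\item[(c)] For all $p\in\Sigma$ and $g,n\geq0$, the form $\Phi^p_{g,n}$ is holomorphic at $z=p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $z$ near $p$, the primitive $\alpha^{(p)}$ is holomorphic when $w_0$ is near $Q\setminus\{p\}$. When $w_0$ is near $p$, it differs from $\dd\zeta(w_0)/(\zeta(w_0)-\zeta(z))$ by a holomorphic term. The residue against this Cauchy kernel extracts the principal part.

(b) For distinct $y_1,\dots,y_k$ with $k\geq2$, we have Lagrange's identity $\sum_a\prod_{b\neq a}(y_b-y_a)^{-1}=0$. Sum $R^p_{g,n}$ over the $r_p$ sheets, and group the terms according to the set $\{z\}\cup Z$. Since $\W$ is symmetric, each group vanishes. Hence $R^p_{g,n}$ has no residue at $p$. Two local primitives differ by a term independent of $z$, so they give the same result.

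(c) If $p$ is ramified and $2g-1+n>0$, this follows from \eqref{eq:TR}, (a) and (b). Otherwise $R^p_{g,n}=0$ and $\W_{g,1;n}$ is holomorphic at $p$.
\end{proof}

\section{Globalising by partial fractions}\label{S3}

\subsection{Basic notions}

In this section $P$ is a finite subset of a fibre of $x$.

\begin{definition}[Vertical globalisation, {\cite[Definition 3.1]{BBCKS25}}]\label{de:glob}
The recursion can be \emph{globalised over $P$} if $R^P$ is defined and, for all $g,n$ and all local primitives,\footnote{The identity is proved for arbitrary primitives in \cite[Proposition 3.10]{BBCKS25}, and it is used with arbitrary base points in \cite[Proposition 3.4]{BBCKS25}. By Lemma~\ref{le:pp}(a), it is enough to require it for one choice of base points $o_p\in U_p^*$.}
\[
\sum_{p\in P}\Res_{z=p}\alpha^{(p)}(w_0;z)\big(R^P_{g,n}-R^p_{g,n}\big)(z;w_{[n]})=0 .
\]
\end{definition}

By Lemma~\ref{le:pp}(a), this is equivalent to:
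\begin{equation}\label{eq:glob}
R^P_{g,n}-R^p_{g,n}\ \text{ is holomorphic at $z=p$, for all $p\in P$ and $g,n\geq0$.}
\end{equation}
By Lemma~\ref{le:pp}(c), it is also equivalent to the holomorphy of all the $\Phi^P_{g,n}$ on $P$.

\begin{definition}[Decoupled pairs]
Let $p\neq p'$ lie in the same fibre. For a $1$-form $\eta$ near $p'$ and $z\in U_p^*$, put
\[
\Tr_{p'}[\eta](z)=\sum_{z'\in\ff_{p'}(z)}\frac{\eta(z')}{\omega_{0,1}(z')-\omega_{0,1}(z)} .
\]
We say that $p$ and $p'$ are \emph{decoupled} if no denominator vanishes identically, the function $\Tr_{p'}[\eta]$ is holomorphic at $p$ whenever $\eta$ is holomorphic at $p'$, and the same holds with $p$ and $p'$ exchanged.
\end{definition}

\subsection{Criterion in terms of pairs}

\begin{theorem}[Globalisation is equivalent to decoupling]\label{th:glob}
The recursion can be globalised over $P$ if and only if the points of $P$ are pairwise decoupled.
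\end{theorem}

\begin{proof}
(\textit{Necessity}) We use \eqref{eq:glob} for $(g,n)=(0,2)$ only. With $\eta_a=\omega_{0,2}(\cdot,w_a)$, it says that
\begin{equation}\label{eq:02}
R^P_{0,2}-R^p_{0,2}=\sum_{p'\in P\setminus\{p\}}\big(\eta_1\Tr_{p'}[\eta_2]+\eta_2\Tr_{p'}[\eta_1]\big)
\end{equation}
is holomorphic at $p$. The principal part of the right-hand side is a bilinear function of the jets of $\eta_1$ and $\eta_2$ along $P$, of some fixed finite order. As $w$ varies, the jets of $\omega_{0,2}(\cdot,w)$ span the space of all such jets. Indeed, the $k$-th Taylor coefficient at $p'$ is a form in $w$ whose only pole is at $p'$ and has order $k+2$, so these coefficients are linearly independent.

The right-hand side of \eqref{eq:02} is therefore holomorphic at $p$ for arbitrary holomorphic germs $\eta_1,\eta_2$ along $P$. Take $\eta_1=\dd\zeta_p$ near $p$ and $\eta_2=\eta$ near $p'$, each extended by zero near the other points. We find that $\Tr_{p'}[\eta]$ is holomorphic at $p$.

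\medskip

\noindent(\textit{Sufficiency}) We proceed in three steps.

\medskip

\noindent\underline{\textit{Step 1: the integrand as a product}.} Attach to each unramified point $z$ a commuting symbol $J(z)$, treated as a $1$-form at $z$, and write $J(w_I)=\prod_{a\in I}J(w_a)$. For pairwise distinct points define the \emph{moments}
\[
\big\langle J(z_{[k]})\big\rangle=\sum_{\mathbf L\vdash[k]}\ \prod_{L\in\mathbf L}\ \sum_{\substack{g\geq0\\(g,|L|)\neq(0,1)}}\hbar^{g+|L|-1}\omega_{g,|L|}(z_L),\qquad\langle1\rangle=1,
\]
and extend $\langle\,\cdot\,\rangle$ linearly. Statements about these formal series are meant for each coefficient of $\hbar$, which is a finite sum. For $p\in Q\subseteq P$ and $z\in U_p^*$, put
\[
H^Q(z)=J(z)\prod_{z'\in\ff_Q(z)\setminus\{z\}}\bigg(1+\frac{J(z')}{\omega_{0,1}(z')-\omega_{0,1}(z)}\bigg).
\]
Then
\begin{equation}\label{eq:mom}
\big\langle H^Q(z)J(w_{[n]})\big\rangle=\sum_{I\subseteq[n]}\sum_{g\geq0}\hbar^{g+|I|}\,\Phi^Q_{g,|I|}(z;w_I)\,\big\langle J(w_{[n]\setminus I})\big\rangle .
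\end{equation}
To see this, expand the product as a sum over subsets $Z$. In each partition, let $I$ index the spectators whose part meets $\{z\}\cup Z$. The parts meeting $\{z\}\cup Z$ give a term of \eqref{eq:W}, and its exponent of $\hbar$ is $\sum_L(g_L+|L|+|M_L|-1)=g+|I|$.

We draw two consequences from \eqref{eq:mom}. First, by Lemma~\ref{le:pp}(c),
\begin{equation}\label{eq:reg}
\big\langle H^p(z)J(w_{[n]})\big\rangle\ \text{ is holomorphic at $z=p$, for all $n$ and all distinct spectators.}
\end{equation}
Second, it suffices to prove \eqref{eq:reg} with $H^P$ in place of $H^p$. Indeed, \eqref{eq:mom} and induction on $n$ then show that every $\Phi^P_{g,n}$ is holomorphic at $p$ for distinct spectators. The general case follows because its Laurent coefficients are continuous in the spectators.

\medskip

\noindent\underline{\textit{Step 2: several insertions}.} Fix distinct spectators, and shrink the discs to avoid them. For $S\subseteq P$, the differential
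\[
F_S\big((z_p)_{p\in S}\big)=\Big\langle J(w_{[n]})\prod_{p\in S}H^p(z_p)\Big\rangle
\]
is holomorphic on $\prod_{p\in S}U_p^*$, the variables $z_p$ being independent. Freeze all variables but one, say $z_p$, and expand the other factors $H^{p'}(z_{p'})$ into monomials. This writes $F_S$ as a finite linear combination of moments \eqref{eq:reg} with more spectators. Hence the Laurent series of $F_S$ has no negative power of any $\zeta_p$, and $F_S$ is holomorphic on the whole polydisc $\prod_{p\in S}U_p$.

\medskip

\noindent\underline{\textit{Step 3: partial fractions}.} For distinct $y_a$ we have
\[
\prod_a\Big(1+\frac{J_a}{y_a-Y}\Big)=1+\sum_a\frac{J_a}{y_a-Y}\prod_{b\neq a}\Big(1+\frac{J_b}{y_b-y_a}\Big),
\]
as one sees by comparing the poles in $Y$ and the values at infinity. Apply this to the sheets $\ff_{p'}(z)$ for each $p'\neq p$, with $Y=\omega_{0,1}(z)$. We obtain, for $z\in U_p^*$,
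\begin{equation}\label{eq:factor}
H^P(z)=H^p(z)\prod_{p'\in P\setminus\{p\}}\Big(1+\Tr_{p'}\big[H^{p'}\big](z)\Big).
\end{equation}
So $\langle H^P(z)J(w_{[n]})\rangle$ is a sum over the subsets $S\subseteq P$ containing $p$. The term of $S$ is obtained from $F_S$ by setting $z_p=z$ and applying $\Tr_{p'}$ in each other variable $z_{p'}$.

Sort the Taylor series of $F_S$ according to the exponents of the $\zeta_{p'}$ modulo $r_{p'}$. This writes $F_S$ as a finite sum of terms
\[
A\big(z,(\xi(z_{p'}))_{p'}\big)\prod_{p'\in S\setminus\{p\}}\zeta_{p'}^{k_{p'}}\dd\zeta_{p'},\qquad 0\leq k_{p'}<r_{p'},
\]
with $A$ holomorphic. Since $\xi(z_{p'})=\xi(z)$ on $\ff_{p'}(z)$, such a term contributes
\[
A\big(z,\xi(z),\dots,\xi(z)\big)\prod_{p'\in S\setminus\{p\}}\Tr_{p'}\big[\zeta_{p'}^{k_{p'}}\dd\zeta_{p'}\big](z).
\]
This is holomorphic at $p$ by decoupling.
\end{proof}

\subsection{Criterion in terms of local parameters}

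Near a fibre, write $\omega_{0,1}=v\,\dd\xi/\xi$ and $\eta=e\,\dd\xi/\xi$. If $\eta$ is holomorphic at $p'$, then
\begin{equation}\label{eq:ve}
\Tr_{p'}[\eta](z)=\sum_{z'\in\ff_{p'}(z)}\frac{e(z')}{v(z')-v(z)},\qquad e=O\big(|\xi|^{1/r_{p'}}\big).
\end{equation}
This function is single-valued on $U_p^*$, so it is holomorphic at $p$ as soon as it is bounded.

\begin{lemma}\label{le:schwarz}
If for some integer $m\geq1$ the meromorphic function $\varphi=v^m/\xi$ takes different values in $\PP^1$ at $p$ and $p'$, then $p$ and $p'$ are decoupled.
\end{lemma}

\begin{proof}
Shrink the discs so that $\varphi(U_p)$ and $\varphi(U_{p'})$ have disjoint closures in $\PP^1$. Let $\Lambda,\Lambda'\subset\C$ be the preimages of these closures under $\lambda\mapsto\lambda^m$. They are closed and disjoint, and one of them is bounded, so their distance is positive. For $\lambda\in\Lambda$ and $0<|\theta|^m<\varepsilon$, put
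\[
G_\lambda(\theta)=\sum_{\substack{z'\in U_{p'}\\ \xi(z')=\theta^m}}\frac{e(z')}{v(z')/\theta-\lambda}.
\]
As $v(z')/\theta\in\Lambda'$, this function is holomorphic in $\theta$ and is $O(|\theta|^{m/r_{p'}})$ uniformly in $\lambda$. It thus extends holomorphically with $G_\lambda(0)=0$, and the Schwarz lemma gives $|G_\lambda(\theta)|\leq C|\theta|$ with $C$ independent of $\lambda$.

Given $z\in U_p^*$, choose $\theta$ with $\theta^m=\xi(z)$ and take $\lambda=v(z)/\theta\in\Lambda$. The denominators in \eqref{eq:ve} are nonzero, and $|\Tr_{p'}[\eta](z)|=|G_\lambda(\theta)/\theta|\leq C$. The same argument applies with $p$ and $p'$ exchanged.
\end{proof}

\begin{definition}[Non-resonance]
Two points $p_1,p_2$ of a fibre, with local parameters $r_k,\tau_k,\nu_k$, are \emph{non-resonant} if $\nu_1\neq\nu_2$, or if $\nu_1=\nu_2=a/b$ in lowest terms with $b>0$ and $(\tau_1/r_1)^b\neq(\tau_2/r_2)^b$.
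\end{definition}

\begin{proposition}[Numerical criterion]\label{pr:num}
Let $p_1,p_2$ be non-resonant, with $\nu_1\leq\nu_2$. They are decoupled if one of the following holds:
\begin{enumerate}
\item[(C-i)] $\nu_1\leq\frac1m\leq\nu_2$ for some integer $m\geq1$;
\item[(C-ii)] $\nu_1\leq1/\max(r_1,r_2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Near $p_k$ we have $v\sim(\tau_k/r_k)\zeta^{\bar s_k}$, so $|v|$ is comparable to $|\xi|^{\nu_k}$. If $\nu_1=\nu_2=a/b$, non-resonance says that $v^b/\xi^a$ has different values at the two points.

Assume (C-i). The value of $v^m/\xi$ at $p_k$ is $\infty$, $(\tau_k/r_k)^m$ or $0$, according to whether $\nu_k$ is smaller than, equal to or larger than $\frac1m$. The two values differ, and Lemma~\ref{le:schwarz} applies.

Assume (C-ii). For $z_k\in U_{p_k}^*$ in the same fibre, we have $|v(z_1)-v(z_2)|\geq c|\xi|^{\nu_1}$ with $c>0$. This is clear if $\nu_1<\nu_2$. If $\nu_1=\nu_2=a/b$, it follows from
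\[
c'|\xi|^a\leq|v(z_1)^b-v(z_2)^b|\leq C\,|\xi|^{(b-1)a/b}\,|v(z_1)-v(z_2)| .
\]
Since $\nu_1\leq1/r_1$ and $\nu_1\leq1/r_2$, each term in \eqref{eq:ve} is bounded, for either order of the two points.
\end{proof}

Together with Theorem~\ref{th:glob}, this gives the sufficient conditions for globalisation found in \cite[Theorem 3.14]{BBCKS25}.

\section{Analyticity in families}\label{S4}

\subsection{Admissible families}\label{sec:fam}

\begin{definition}[Family of spectral curves]
A \emph{family} $\mathcal S_T$ over a connected complex manifold $T$ consists of:
\begin{itemize}
\item a surjective holomorphic submersion $f\colon\Sigma_T\to T$ with one-dimensional fibres $\Sigma_t$;
\item a holomorphic map $x_T\colon\Sigma_T\to\PP^1$;
\item a meromorphic section $(\omega_{0,1})_T$ of the relative cotangent bundle $\Omega_f$, whose zeros and poles meet each fibre in a discrete set;
\item a section $(\omega_{0,2})_T$ of $\Omega_f^{\boxtimes2}(2\Delta)$ over $\Sigma_T\times_T\Sigma_T$, where $\Delta$ is the diagonal.
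\end{itemize}
These data must restrict to a spectral curve $\mathcal S_t$ on each fibre.
\end{definition}

We denote by $\Ram_T\subset\Sigma_T$ the union of the ramification loci of the maps $x_t$. We denote by $\Ram_T^n\subset\Sigma_T^n$ the set of tuples with an entry in $\Ram_T$.

A \emph{globally admissible} family, in the sense of \cite[Definition 5.4]{BBCKS25}, has the following properties.
\begin{enumerate}
\item[(A1)] Each $\mathcal S_t$ is locally admissible, and $\Ram_T\to T$ is proper.
\item[(A2)] If $q$ is not a branch point of $x_t$, then $(\omega_{0,1})_t$ separates the fibre above $q$. This means that at most one point of the fibre has $\bar s_p\geq2$, and that distinct points with the same $\bar s_p$ have different $\tau_p$.
\item[(A3)] Locally on $T$, there are fixed open discs $\mathsf D_i\subset\PP^1$ covering all branch points, such that the following holds. If $q\in\mathsf D_i$ is a branch point of $x_t$ and $\tilde{\mathsf D}$ is a component of $x_t^{-1}(\mathsf D_i)$ of degree at least $2$, then $x_t^{-1}(q)\cap\tilde{\mathsf D}$ is finite and the recursion can be globalised over it.
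\end{enumerate}
That definition also restricts the images $x_t(\Sigma_t)$, the discs, the degrees of the components above them and the periods of $\omega_{0,2}$. We shall not need these further conditions.

\begin{definition}[Locally decoupled families]\label{de:locdec}
A family is \emph{locally decoupled} if it satisfies (A1) and each point of $\Ram_T$ has a neighbourhood $N\subseteq\Sigma_T$ such that, for all $t$, any two distinct points of $N\cap\Sigma_t$ with the same image under $x_t$ are decoupled.
\end{definition}

\begin{lemma}\label{le:adm}
Globally admissible families are locally decoupled.
\end{lemma}

\begin{proof}
Given a point of $\Ram_T$, take a product chart $N$ around it whose fibres $N\cap\Sigma_t$ are discs, and whose image under $x_T$ lies in one $\mathsf D_i$. Let $p\neq p'$ in $N\cap\Sigma_t$ have the same image $q$.

If $q$ is not a branch point, then $r_p=r_{p'}=1$, and (A2) says that the pair is non-resonant and satisfies (C-ii). Proposition~\ref{pr:num} applies. If $q$ is a branch point, we note that $p$ and $p'$ lie in the same component of $x_t^{-1}(\mathsf D_i)$, which has degree at least $2$. Then (A3) and Theorem~\ref{th:glob} apply.
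\end{proof}

\subsection{The main result}

In view of Lemma~\ref{le:adm}, and since $\omega_{0,1}$ and $\omega_{0,2}$ are part of the data, Theorem~\ref{th:main} follows from the next statement.

\begin{theorem}[Analyticity in locally decoupled families]\label{th:local}
Let $\mathcal S_T$ be a locally decoupled family, and let $2g-2+n>0$. Then the $(\omega_{g,n})_t$ form a holomorphic section of $\Omega_f^{\boxtimes n}$ over $\Sigma_T^n\setminus\Ram_T^n$, and this section is meromorphic on $\Sigma_T^n$.
\end{theorem}

\begin{proof}
(\textit{Holomorphy}) We show by induction on $2g-1+n>0$ that $\omega_{g,1+n}$ is holomorphic near any $\mathbf w\in\Sigma_T^{1+n}\setminus\Ram_T^{1+n}$. Let $t_0\in T$ be the image of $\mathbf w$. Let $p_1,\dots,p_k$ be the ramification points of $x_{t_0}$, with orders $r_1,\dots,r_k$.

Around $p_i$ choose a chart $N_i=\{(t,u):t\in T',\ |u|<3\}$ in which $u$ restricts to a multiple of $\zeta_{p_i}$ at $t=t_0$. We take these charts disjoint, as in Definition~\ref{de:locdec}, and with closures avoiding the entries of $\mathbf w$. We also take them so small that the punctured disc $\{t=t_0,\ u\neq0\}$ meets neither the poles of $(\omega_{0,1})_T$ nor the zeros of the denominators of $R^{p_i}$. After shrinking the neighbourhood $T'$ of $t_0$, the following hold for all $t\in T'$.
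\begin{itemize}
\item Every ramification point of $x_t$ lies in one of the discs $|u|<1$. This follows from the properness of $\Ram_T\to T$.
\item For $z\in N_i\cap\Sigma_t$ with $|u(z)|<\frac32$, the equation $x_t(z')=x_t(z)$ has exactly $r_i$ solutions with $|u(z')|<2$, counted with multiplicity. This follows from Rouch\'e's theorem.
\end{itemize}
Define $R^{(i)}_{g,n}$ on each fibre by \eqref{eq:R}, with this set of solutions in place of $\ff_P(z)$.

Take any $p\in N_i\cap\Sigma_t$ with $|u(p)|\leq1$, and let $P$ be the set of solutions for $z=p$. Near $p$ we have $R^{(i)}_{g,n}=R^P_{g,n}$, and the points of $P$ are pairwise decoupled. By Theorem~\ref{th:glob} and \eqref{eq:glob}, the form $R^{(i)}_{g,n}$ has the same principal part at $p$ as $R^p_{g,n}$. In particular it has no pole there if $p$ is unramified. Lemma~\ref{le:pp}(b) and the residue theorem now give, for $(w_0,w_{[n]})$ near $\mathbf w$,
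\begin{equation}\label{eq:contour}
(\omega_{g,1+n})_t(w_0,w_{[n]})=-\frac1{2\pi\mathrm i}\sum_{i=1}^k\oint_{|u(z)|=1}\bigg(\int_{u=0}^{z}(\omega_{0,2})_t(w_0,\cdot)\bigg)R^{(i)}_{g,n}(z;w_{[n]}).
\end{equation}

For $t=t_0$ and $|u(z)|=1$, the solutions $z'$ are obtained from $z$ by multiplying $u$ by the $r_i$-th roots of unity. They are simple, so they depend holomorphically on $(t,u)$ nearby. They are unramified, distinct from each other and distinct from the entries of $\mathbf w$. Moreover, the denominators in \eqref{eq:R} are holomorphic and nonzero there. By the induction hypothesis, the integrand of \eqref{eq:contour} is jointly holomorphic near the compact set $\{\mathbf w\}\times\{|u|=1\}$. Hence the integral is holomorphic near $\mathbf w$.

\medskip

\noindent(\textit{Meromorphy}) Take product coordinates $(t,u_1,\dots,u_n)$ centred at any point of $\Sigma_T^n$, and write $\omega_{g,n}=F\,\dd u_1\cdots\dd u_n$. Let $\xi_a(t,u_a)$ be the expression of $x_T$ on the $a$-th factor, in a local coordinate of $\PP^1$. Then $h=\prod_a\partial\xi_a/\partial u_a$ is an equation of $\Ram_T^n$. Choose a small $\delta>0$, and then a small ball $T'$, so that $h$ has no zero on $T'\times\mathbb T$, where $\mathbb T=\{|u_1|=\dots=|u_n|=\delta\}$. By the first part, $F$ is holomorphic near $T'\times\mathbb T$.

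Let $T_\ell$ be the set of $t\in T'$ for which $(h^\ell F)(t,\cdot)$ is holomorphic on the closed polydisc of radius $\delta$. Each $F(t,\cdot)$ is meromorphic with poles in $\{h(t,\cdot)=0\}$, so $T'=\bigcup_{\ell\geq0}T_\ell$. By the identity theorem, $t\in T_\ell$ if and only if the Laurent coefficients of $(h^\ell F)(t,\cdot)$ on $\mathbb T$ vanish whenever some exponent is negative. These coefficients are holomorphic in $t$, so $T_\ell$ is closed. By Baire's theorem some $T_\ell$ has an interior point. For this $\ell$ the coefficients vanish identically, and $T_\ell=T'$.

Thus on every fibre $h^\ell F$ equals its Cauchy integral over $\mathbb T$. This integral is holomorphic in $(t,u_1,\dots,u_n)$, so $F$ is meromorphic.
\end{proof}

\section{Examples}\label{S5}

\subsection{Example: deforming an \texorpdfstring{$(r,s)$}{(r,s)}-curve}

Let $m,s\geq1$ and $r=ms+1$. For $t\in\C$, equip $\Sigma_t=\C$ with
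\[
x=z(z^s-t)^m,\qquad y=z^{-1}(z^s-t)^{1-m},\qquad \omega_{0,2}=\frac{\dd z_1\,\dd z_2}{(z_1-z_2)^2}.
\]
At $t=0$ this is the curve $x=z^r$, $y=z^{s-r}$. We compute
\[
\dd x=(z^s-t)^{m-1}(rz^s-t)\,\dd z,\qquad\omega_{0,1}=(rz^s-t)\frac{\dd z}{z},\qquad x^{m-1}y^m=\frac1z .
\]
For $t\neq0$, the roots of $z^s=t$ have $(r_p,\bar s_p)=(m,1)$. At the roots of $rz^s=t$ the last identity forces $\dd y\neq0$, so $(r_p,\bar s_p,s_p)=(2,2,3)$. Hence (A1) holds.

Above $x=0$, the function $v^m/\xi=1/z$ is injective. Above any other point, $v/\xi=y$ is injective, again by the last identity. By Lemma~\ref{le:schwarz} all pairs are decoupled, so the recursion commutes with the limit $t\to0$. Deformations of this kind were treated by means of Newton polygons in \cite[Section 6.1]{BBCKS25}.

\subsection{Non-example: multibranched singularities}

Suppose that $p\neq p'$ have the same image under $(x,y)$, and that this image lies in $\C^2$. The function $D(z)=\prod_{z'\in\ff_{p'}(z)}(y(z')-y(z))$ then vanishes at $p$. Either it vanishes identically, or
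\[
\frac{\dd D}{D}=\Tr_{p'}[\dd y]\,\dd x-\Tr_{p'}[\dd x]\,\dd y
\]
has a pole at $p$. In both cases $p$ and $p'$ are not decoupled. By Theorem~\ref{th:glob}, the recursion cannot be globalised, in the sense of Definition~\ref{de:glob}, over any set containing both points. This was expected in \cite[Remark 4.8]{BBCKS25}.

\end{document}
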